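\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Bb}{\overline{B}}
\newcommand{\cB}{\overline{\mathcal{B}}}
\newcommand{\Mb}{\overline{M}}
\DeclareMathOperator{\ord}{ord}

\title[Multiscale differentials in genus 0]{Cohomology of Multiscale Differentials in Genus 0: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We give a short proof of Devkota's theorem that, for the moduli space of multiscale differentials in genus 0, the rational cycle class map is an isomorphism and the boundary divisors generate the Chow and cohomology rings. Monomials in cross-ratios embed every open boundary stratum in an affine space, because each point of the stratum is the limit of an explicit arc in $M_{0,n}$. The theorem then follows by decomposing the diagonal. The same proof gives the integral statement whenever the coarse moduli space is smooth.
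\end{abstract}
\maketitle

\section*{Introduction}
Let $n\geq 3$ and let $\mu=(m_1,\ldots,m_n)$ be integers with sum $-2$. On a smooth rational curve with marked points $p_1,\ldots,p_n$ there is, up to scale, exactly one differential with divisor $\sum m_ip_i$. The projectivized stratum of type $\mu$ is therefore $M_{0,n}$. The multiscale differentials of \cite{bcggm} compactify it to a smooth proper Deligne--Mumford stack $\cB=\mathbb{P}\Xi\overline{\mathcal{M}}_{0,n}(\mu)$, whose coarse space $\Bb$ is a projective variety \cite{ccm,cghms}. The irreducible components $D_1,\ldots,D_N$ of $\Bb\setminus M_{0,n}$ are the \emph{boundary divisors}. We give a new proof of the main theorem of \cite{dev}:

\begin{theorem}[Devkota]\label{main}
For every $\mu$, the cycle class map $CH^*(\Bb)\otimes\mathbb{Q}\to H^*(\Bb,\mathbb{Q})$ is an isomorphism of rings, and the classes $[D_1],\ldots,[D_N]$ generate both rings as $\mathbb{Q}$-algebras.
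\end{theorem}

Put $d=n-3$, and for $I\subset\{1,\ldots,N\}$ put
\[
D_I=\bigcap_{i\in I}D_i,\qquad D_I^o=D_I\setminus\bigcup_{j\notin I}D_j ,
\]
with their reduced structures; thus $D_\emptyset^o=M_{0,n}$. The geometric content of the proof is a single statement:

\begin{proposition}\label{strata}
If $D_I^o$ is non-empty, it is isomorphic to a Zariski open subset of $\mathbb{A}^{d-|I|}$.
\end{proposition}

The embedding is given by monomials in cross-ratios that have neither zeros nor poles along $D_I^o$. From their values at a point $x\in D_I^o$ we write down an arc in $M_{0,n}$ that converges to $x$. An arc has only one limit, so the values determine $x$.

The proof in \cite{dev} also proceeds by stratifying $\Bb$, and we keep that plan. There, the irreducibility of $D_I$ is obtained by reconstructing a level graph from its undegenerations, counting classes of prong-matchings, and degenerating to graphs with connected levels. A separate construction with torus actions gives finite covers of the strata, and the conclusion passes through the Chow--K\"unneth generation property and the tautological ring. Proposition \ref{strata} replaces all of these steps. About prong-matchings we need only that they are finite in number. We finish with the diagonal argument of Ellingsrud and Str\o mme \cite{es}, which also underlies the use of the Chow--K\"unneth generation property in \cite{cl,dev}.

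Another route goes through toric geometry. By \cite{cghms}, $\Bb$ is the normalized blowup of an explicit ideal on $\Mb_{0,n}$, and is a logarithmic modification of it. The logarithmic Chow ring of $\Mb_{0,n}$ is computed in \cite[Thm.~11]{prss} from the realization of $\Mb_{0,n}$ as a tropical compactification. General results on the strata, Chow rings and cohomology of such compactifications are in \cite{gross,schock,aaps}; the closest to Proposition \ref{strata} is \cite[Thm.~5.2]{schock}. For $\mu=(0^{n-1},-2)$ one can also identify $\Bb$ with a wonderful model \cite{drz}. Proposition \ref{strata} is what the toric picture predicts, and our choice of monomials imitates the usual coordinates on a torus orbit. Our contribution is the direct proof by arcs. It needs no comparison with logarithmic differentials, no blowup description, no fan or tropical compactification, and no prior knowledge of the cohomology of $\Mb_{0,n}$.

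In Section \ref{prelim} we state the facts that we use and set up coordinates on $\Mb_{0,n}$. Proposition \ref{strata} is proved in Section \ref{sec-strata} and Theorem \ref{main} in Section \ref{sec-rational}. Section \ref{sec-integral} adds the integral statement. No result of \cite{dev} is used.

\section{Preliminaries}\label{prelim}
We work over $\mathbb{C}$. Limits and neighborhoods refer to the analytic topology.

\subsection{Multiscale differentials near the boundary}
The forgetful morphism $\pi:\Bb\to\Mb_{0,n}$ is an isomorphism over $M_{0,n}$. From the construction of $\cB$ in \cite{bcggm} we take the description of its points, of its charts, and of its universal family. None of these is special to genus 0. For summaries see \cite[Sec.~2.1--2.2]{ccm} and \cite[Sec.~2]{ben}.

\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} A point $x\in\Bb$ determines a stable pointed curve $C$, a distribution of its components $C_v$ into non-empty levels $0,-1,\ldots,-L$, and non-zero meromorphic differentials $\eta_v$ on the $C_v$, up to one common scalar on each level. These data determine $x$ up to finitely many choices, namely those of the prong-matchings. A node is \emph{horizontal} if its two branches lie on the same level.
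\item\label{B2} There is an orbifold chart of $\cB$ centered at $x$, which we take to be a small polydisc $P\subset\mathbb{C}^d$, in which the boundary is a union of coordinate hyperplanes $\{t_1\cdots t_r=0\}$. The coordinates $t_1,\ldots,t_L$ correspond to the level passages. Each of $t_{L+1},\ldots,t_r$ vanishes exactly where a certain horizontal node of $C$ persists. The dual graph and its levels are constant on $P_0=\{t_1=\cdots=t_r=0\}$.
\item\label{B3} The smooth fibers of the universal curve over $P$ carry a holomorphically varying differential $\omega$ of type $\mu$, and there are integers $\ell_1,\ldots,\ell_L>0$ with the following property. If $C_v$ lies on level $-k$, then $\omega/(t_1^{\ell_1}\cdots t_k^{\ell_k})$ extends holomorphically near a general point of $C_v$, and over each point of $P_0$ the extension is the differential $\eta_v$ of that point.
\end{enumerate}
We shrink $P$ whenever convenient.

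\subsection{Two standard facts}
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} If $\Phi:P\to\mathbb{C}^d$ is holomorphic and $0$ is isolated in its fiber, then $\Phi$ maps every neighborhood of $0$ onto a neighborhood of $\Phi(0)$. This is the open mapping theorem \cite[Ch.~3]{gr}.
\item\label{F2} If $S$ is a reduced separated scheme of finite type and pure dimension $k$, then an injective morphism $S\to\mathbb{A}^k$ is an open immersion. Indeed, every component of $S$ dominates $\mathbb{A}^k$, so by injectivity there is only one. The morphism is then birational and quasi-finite, and Zariski's main theorem applies.
\end{enumerate}

\subsection{Cross-ratio coordinates}
Three markings define a cross-ratio $z$, which is a morphism from the universal curve over $\Mb_{0,n}$ to $\mathbb{P}^1$ sending these markings to $0,1,\infty$. On a stable curve, $z$ is a coordinate on the unique component from which the three markings lie in three different directions. The following charts are well known (compare \cite{dcp}).

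\begin{lemma}\label{charts}
The variety $\Mb_{0,n}$ is covered by open sets $V$, each the complement of some of its boundary divisors, that admit open immersions $(q_1,\ldots,q_d):V\to\mathbb{A}^d$ with $V\setminus M_{0,n}=\{q_1\cdots q_d=0\}$.
\end{lemma}
\begin{proof}
For a trivalent tree $T$ with $n$ legs, obtain $V_T$ by deleting the boundary divisors that do not correspond to edges of $T$. These sets cover $\Mb_{0,n}$. We construct the $q_j$ by induction, the case $n=3$ being trivial. After relabeling, the legs $1$ and $n$ share a vertex. Forgetting $n$ gives a tree $T'$. Choose $b,c$ so that $1,b,c$ lie in three different directions from the vertex of $T'$ carrying $1$.

View $\Mb_{0,n}$ as the universal curve over $\Mb_{0,n-1}$. Then $V_T$ lies over $V_{T'}$, and each fiber is the component containing $p_1$ with all its special points except $p_1$ removed. The cross-ratio $q_d$ sending $p_1,p_b,p_c$ to $0,1,\infty$ embeds this fiber in $\mathbb{A}^1$ and vanishes only at $p_1$. Append $q_d$ to the coordinates of $V_{T'}$ and apply \ref{F2}.
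\end{proof}

By a \emph{unit} we mean an invertible regular function on $M_{0,n}$. Looking at its divisor on $V$, we see that every unit has the form
\begin{equation}\label{unit}
q_1^{e_1}\cdots q_d^{e_d}\cdot u_0,\qquad e_j\in\mathbb{Z},\quad u_0\in\mathcal{O}(V)^*.
\end{equation}

\section{The structure of the open boundary strata}\label{sec-strata}
Differentials enter the proof of Theorem \ref{main} only through the next lemma. It rests on the observation that in genus 0 the relative size of $\omega$ on two components is measured by a unit.

\begin{lemma}\label{units}
Let $P$ be a chart as in \ref{B2}.
\begin{enumerate}
\item For each $k\leq r$, some unit is a positive power of $t_k$ times an invertible function on $P$.
\item A point of $P_0$ is determined, up to finitely many choices, by its image in $\Mb_{0,n}$ and the values of those units that extend to invertible functions on $P$.
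\end{enumerate}
\end{lemma}
\begin{proof}
Let $C$ be the curve over the center of $P$. For a component $C_v$, choose a cross-ratio $z$ that is a coordinate on $C_v$. Put $z_i=z(p_i)$, let $K$ be the set of $i$ with $z_i=\infty$ on $C$, and define the relative differential
\[
\theta_v=\prod_{i\notin K}(z-z_i)^{m_i}\prod_{i\in K}(1-z/z_i)^{m_i}\,dz .
\]
It has divisor $\sum m_ip_i$ on every smooth fiber, so all the ratios $\theta_w/\theta_v$ are units. It is also holomorphic and non-zero near a general point of $C_v$. Hence, if $C_v$ lies on level $-k$, then \ref{B3} gives an invertible function $h_v$ on $P$ such that
\[
\omega=t_1^{\ell_1}\cdots t_k^{\ell_k}\,h_v\,\theta_v,\qquad\text{and}\qquad \eta_v=h_v\theta_v\ \text{ over }P_0 .
\]

(1) If $k\leq L$, take $v$ on level $-k$ and $w$ on level $-k+1$. Then $\theta_w/\theta_v=t_k^{\ell_k}h_v/h_w$. If $k>L$, take a set $V$ of Lemma \ref{charts} containing $C$, and the coordinate $q_j$ that vanishes where the corresponding horizontal node persists.

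(2) For $v,w$ on the same level, the unit $\theta_w/\theta_v$ equals $h_v/h_w$. The curve determines the $\theta_v$, so the curve and these ratios determine the $\eta_v$ up to one scalar on each level. Now apply \ref{B1}.
\end{proof}

Any unit has the same order along two local branches of one boundary divisor. So by part (1), the hyperplanes $\{t_k=0\}$ belong to distinct divisors. In a chart centered on $D_I^o$ they therefore correspond bijectively to the $D_i$ with $i\in I$. It follows that the boundary divisors meet transversally in $\cB$, that $D_I^o$ has pure dimension $d-|I|$, and that $D_I^o$ is dense in $D_I$.

\begin{proof}[Proof of Proposition \ref{strata}]
Write $S=D_I^o$. Renumber so that $I=\{1,\ldots,r\}$ and $t_k$ is an equation of $D_k$ in every chart centered on $S$. Choose a set $V$ of Lemma \ref{charts} that meets $\pi(S)$. The complement of $\pi^{-1}(V)$ is a union of boundary divisors, and each boundary divisor either contains $S$ or misses it. Hence $\pi(S)\subset V$.

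\smallskip
\emph{Step 1: the map.} For a unit $u$, let $\ord(u)\in\mathbb{Z}^r$ list its orders along $D_1,\ldots,D_r$, measured on the stack. By Lemma \ref{units}(1) and \eqref{unit}, the homomorphism $\ord$ has rank $r$ on the group $\mathbb{Z}^d$ of Laurent monomials in the $q_j$. This group therefore has a basis
\[
f_1,\ldots,f_r,\ y_1,\ldots,y_{d-r}
\]
in which the $y_j$ are a basis of the kernel. The $r\times r$ matrix $A=(a_{jk})$ with rows $\ord(f_j)$ has non-zero determinant. The map $(f,y)$ is injective on $M_{0,n}$, because $(q_1,\ldots,q_d)$ is. Since $\Bb$ is normal, the $y_j$ are regular along $S$ and define a morphism $y:S\to\mathbb{A}^{d-r}$. By \ref{F2}, it suffices to show that this morphism is injective. Fix $x\in S$ and a chart $P$ centered at $x$.

\smallskip
\emph{Step 2: $y$ has finite fibers on $P_0$.} Each $q_j$ is regular along $S$. So either it vanishes on $S$, or $\ord(q_j)=0$ and it is a monomial in $y$. Thus $\pi$ is constant on the fibers of $y|_S$. By \eqref{unit}, so is every unit $u$ with $\ord(u)=0$. The claim follows from Lemma \ref{units}(2).

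\smallskip
\emph{Step 3: $c=y(x)$ determines $x$.} On $P$ write $f_j=\exp(\phi_j)\prod_kt_k^{a_{jk}}$ with $\phi_j$ holomorphic. Put $\psi=A^{-1}\phi$ and $s_k=\exp(\psi_k)t_k$, so that
\[
f_j=\prod_k s_k^{a_{jk}} .
\]
By Step 2, the fiber of $(s,y):P\to\mathbb{C}^d$ over $(0,c)$ is finite. By \ref{F1}, every neighborhood of $0$ contains, for all small $\varepsilon>0$, a point with $s=(\varepsilon,\ldots,\varepsilon)$ and $y=c$. The image of that point in $\Bb$ lies in $M_{0,n}$ and satisfies
\begin{equation}\label{arc}
f_j=\varepsilon^{a_{j1}+\cdots+a_{jr}}\quad(1\leq j\leq r),\qquad y=c .
\end{equation}
As $(f,y)$ is injective, \eqref{arc} has only one solution $\gamma_c(\varepsilon)\in M_{0,n}$. Therefore
\[
x=\lim_{\varepsilon\to0}\gamma_c(\varepsilon),
\]
and the right side depends on $x$ only through $c$.
\end{proof}

\begin{example}
To see what has become of the prong-matchings, take $n=5$ and the divisor of a level graph with one top vertex and two bottom vertices. Suppose that the two edges have $a$ and $b$ prongs, and let $e=\gcd(a,b)$. The node parameters $q_1,q_2$ vanish to orders $b/e$ and $a/e$, so $y=q_1^{a/e}q_2^{-b/e}$. The relative scale of the two bottom differentials is a constant times $y^e$. The $e$ classes of prong-matchings correspond to the $e$ choices of a root.
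\end{example}

\section{Rational cohomology}\label{sec-rational}
In this section all coefficients are rational. The Chow groups and cohomology of $\Bb$ agree with those of the smooth proper stack $\cB$, and likewise for $\Bb\times\Bb$. They thus carry the usual products, pullbacks and pushforwards, compatibly with the cycle class map (see \cite{vistoli} for the Chow groups).

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{strata}, the non-empty products $D_I^o\times D_J^o$ stratify $\Bb\times\Bb$ by open subsets of affine spaces. The Chow group of such an open set is spanned by its fundamental class. By the localization sequence \cite[Prop.~1.8]{fulton}, the closures $D_I\times D_J$ therefore span $CH_*(\Bb\times\Bb)$. In particular, the class of the diagonal can be written as
\[
[\Delta]=\sum_{I,J}c_{IJ}\,[D_I]\times[D_J].
\]
The diagonal acts as the identity correspondence. So for every $\alpha$, either in $CH^*(\Bb)$ or in $H^*(\Bb)$,
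\begin{equation}\label{identity}
\alpha=\mathrm{pr}_{2*}\bigl(\mathrm{pr}_1^*\alpha\cdot[\Delta]\bigr)=\sum_{I,J}c_{IJ}\Bigl(\int_{\Bb}\alpha\cdot[D_I]\Bigr)[D_J].
\end{equation}
Hence the classes $[D_J]$ span both rings, and the cycle class map is surjective. If a Chow class $\alpha$ vanishes in cohomology, then all the integrals in \eqref{identity} vanish, so $\alpha=0$. Finally, the boundary divisors meet transversally in $\cB$, so $[D_J]$ is a positive rational multiple of $\prod_{j\in J}[D_j]$.
\end{proof}

\section{Integral cohomology when the coarse space is smooth}\label{sec-integral}
Proposition \ref{strata} describes the strata themselves rather than finite covers of them, so the argument also works over $\mathbb{Z}$. In \cite{dev} the following is proved by a separate blowup construction for $\mu=(0^{n-1},-2)$ and $(0^{n-2},-1^2)$, and an extension to the other smooth cases is sketched.

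\begin{proposition}
If $\Bb$ is smooth, then $CH^*(\Bb)\to H^*(\Bb,\mathbb{Z})$ is an isomorphism, and the boundary divisors generate both rings over $\mathbb{Z}$.
\end{proposition}
\begin{proof}
Stable pointed rational curves have no automorphisms, so the isotropy group of a chart $P$ consists of the ghost automorphisms \cite[Sec.~2.2]{ccm}. These multiply the level parameters by roots of unity and fix the other coordinates. Since the quotient is smooth, the group is generated by reflections (Chevalley--Shephard--Todd), each of which scales a single $t_k$. Suitable powers of $t_1,\ldots,t_r$ are then part of a coordinate system on $\Bb$. So the boundary divisors meet transversally in $\Bb$ itself, and $[D_J]=\prod_{j\in J}[D_j]$. The rest of the proof of Theorem \ref{main} holds with integer coefficients on the smooth projective variety $\Bb$.
\end{proof}

\end{document}
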